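\documentclass{llncs}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\ri}{\rho^{\mathrm i}}
\providecommand{\keywords}[1]{\par\addvspace\baselineskip\noindent\textbf{Keywords:} #1}

\begin{document}

\title{Two-Sided Reachability Constraints in Variational Quantum Circuits:\\ A Robust Converse for Every Dynamical Lie Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A variational circuit can map its input to a ground state only if the two states have equal weights on all group modules. This work proves a quantitative converse. For every dynamical Lie algebra $\mathfrak g$ and every highest-weight input, such as the unique ground state of a mixer, one linear combination $\delta$ of the weight differences controls the best reachable fidelity $F$ through $\delta/2\le 1-F\le N\delta$. The constant $N$ is explicit and at most $4+4\sqrt{\dim\mathfrak g}$, whatever the dimension of the Hilbert space. Comparable bounds were known from property testing for particular families, notably product, Gaussian and Slater states. The exact leading constant is identified for every circuit family, and it equals $N/4$ for all cominuscule families. Examples show that neither the growth of $N$ nor the restriction on the input can be removed.
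\keywords{Variational Quantum Circuit, Group Module, Reachability}
\end{abstract}

\section{Introduction}\label{sec:intro}

The theory of barren plateaus has made the decomposition of operator space into group modules a standard tool for variational circuits~\cite{Diaz}. The weights of a state on these modules are conserved by the circuit, and they also serve as measures of quantum resources~\cite{Bermejo}. Oh, Lee, Park, Jeong and Kim~\cite{Oh} used this conservation to constrain reachability. They showed that the input and the ground state must have equal weights for exact optimization, and that a mismatch forces an energy gap.

Their theorem works in one direction. It does not say that similar weights make the ground state nearly reachable, nor how close its gap is to the true one. For a highest-weight input, exact equality of weights does suffice, by classical characterizations of coherent states~\cite{Delbourgo,Barnum,Lichtenstein}. These characterizations come with no error estimate.

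Robust statements are available, in another language, from quantum property testing. Two-copy tests with size-independent soundness are known for product states~\cite{HM,SW,BJW}. Four recent works~\cite{WL,Briet,Rad,Iyer} obtained them for fermionic Gaussian states, and several of these works also treat Slater determinants or bosonic states. Their general criteria are conditional. The gradient-flow method~\cite{Briet,Rad} needs a three-copy spectral gap above a threshold. The method of West and Larocca~\cite{WL} needs a family of witness vectors and a path property. These hypotheses were checked family by family and, as far as the author knows, have not been established for a general group.

This work treats all dynamical Lie algebras and all highest-weight inputs at once. Its contributions are the following.
\begin{itemize}
\item[$\bullet$] A linear function $\delta$ of the module weights bounds the optimal infidelity from both sides. The variational energy gap is bounded from both sides as well (Theorem~\ref{thm:main}).
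\item[$\bullet$] The ratio of the two infidelity bounds is $O(\sqrt{\dim\mathfrak g})$. This order cannot be improved, so the size independence found for fermions does not hold for all groups (Proposition~\ref{prop:size} and Section~\ref{sec:families}).
\item[$\bullet$] The optimal constant as $\delta\to0$ is determined for every circuit family. A size-independent converse holds if and only if this constant stays bounded (Theorem~\ref{thm:opt}).
\item[$\bullet$] The gap of Ref.~\cite{Oh} can vanish with the system size while the true gap stays constant. For general inputs, equal weights are compatible with exponentially small overlap (Section~\ref{sec:matchgate}).
\end{itemize}

The outline of the proof, a local witness bound followed by a barrier at $F=1/2$, is due to West and Larocca~\cite{WL}. The new ingredients are a witness for every representation, built from the Casimir operator, and a proof that $\delta$ has no spurious local minima for any group. The constants obtained for product, Slater and fermionic Gaussian states agree with known ones, and no novelty is claimed for those three cases. All results concern which states a circuit can prepare. None of them bounds the time needed to find the optimal parameters.

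\section{Background}\label{sec:background}

This section fixes the notation. Standard facts on roots and weights are used as in Ref.~\cite{Humphreys}.

\subsection{Highest-weight input and group module}

Consider a circuit on a finite-dimensional Hilbert space $\mathcal H$ with dynamical Lie algebra $\mathfrak g$. The closure $\mathcal U$ of the group it generates is compact and connected. Group modules are the summands of an orthogonal decomposition $\mathcal B(\mathcal H)=\bigoplus_\kappa\mathcal B_\kappa$ into subspaces invariant under conjugation by $\mathcal U$. The weight of a state $\rho$ on $\mathcal B_\kappa$ is $\|\rho_\kappa\|^2=\Tr[\rho_\kappa^\dagger\rho_\kappa]$, where $\rho_\kappa$ is the orthogonal projection of $\rho$.

Let $\ri=\proj v$ be the input. Write $\mathcal R$ for the set of reachable vectors $e^{i\phi}Uv$ with $U\in\mathcal U$, and $V$ for its linear span. The input is called \textit{highest-weight} if $V$ is irreducible and $v$ is its highest-weight vector for some choice of positive roots. This is assumed unless stated otherwise.

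The assumption holds whenever $v$ is the unique ground state of some $H_0\in i\mathfrak g$, as in the usual initialization with the ground state of a mixer. Indeed, choose a Cartan subalgebra containing $H_0$ and positive roots with $\alpha(H_0)\le0$. Then $v$ is a weight vector. A raising operator maps it to an orthogonal vector of no larger energy, which must be zero.

The center of $\mathfrak g$ acts on $V$ by phases, so only the simple ideals acting nontrivially on $V$ matter. Fix an invariant inner product on their sum and an orthonormal basis $\{G_a\}$ of Hermitian generators. Let $\Phi^+$ be the positive roots, $\sigma$ their half sum, and $\lambda$ the weight of $v$. Let $t_\mu$ be the Cartan element that acts on weight $\nu$ as $(\mu,\nu)$. Root vectors are normalized by $f_\alpha=e_\alpha^\dagger$ and $[e_\alpha,f_\alpha]=t_\alpha$. With $\{t_j\}$ an orthonormal Cartan basis,
\begin{align}
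\sum_aG_a\otimes G_a&=\sum_jt_j\otimes t_j+\sum_{\alpha\in\Phi^+}(e_\alpha\otimes f_\alpha+f_\alpha\otimes e_\alpha),\label{eq:split}\\
\sum_aG_a^2&=(\nu,\nu+2\sigma)+2\sum_{\alpha\in\Phi^+}f_\alpha e_\alpha\qquad\text{on vectors of weight }\nu.\label{eq:cas}
\end{align}
In particular, the Casimir operator $\sum_aG_a^2$ equals $(\nu,\nu+2\sigma)$ on an irreducible module of highest weight $\nu$.

Each weight of $V$ is $\lambda-\beta$ with $\beta$ a sum of positive roots. On that weight space, the operator
\[
b=|\lambda|^2-t_\lambda
\]
acts as $(\lambda,\beta)$. Products of lowering operators applied to $v$ span $V$, and $\|f_\alpha v\|^2=(\lambda,\alpha)$. Hence $b$ is strictly positive on $V\cap v^\perp$.

Let $P$ be the projector onto the span of $\{x\otimes x:x\in\mathcal R\}$, and put $Q=1-P$. This span consists of symmetric tensors and is irreducible with highest weight $2\lambda$. Its dimension is denoted by $D$. On $V\otimes V$ define
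\[
K=|\lambda|^2-\sum_aG_a\otimes G_a .
\]
The operator $K$ commutes with every $U\otimes U$ and annihilates $v\otimes v$, so $KP=PK=0$. The equations $K(x\otimes x)=0$ are Kostant's quadrics~\cite{Lichtenstein}. Below, $\hat A=A\otimes1+1\otimes A$ and $x\odot y=x\otimes y+y\otimes x$.

\subsection{Variational optimization and weight defect}

Let $H$ be a Hamiltonian with a unique ground state $\rho^g=\proj\psi$. Its lowest, second lowest and highest energies are $E_g$, $E_1$ and $E_{\max}$. The vector $\psi$ need not lie in $V$. The best fidelity and the best cost are
\[
F=F(\psi)=\max_{x\in\mathcal R}|\ip x\psi|^2,\qquad C_{\min}=\min_{x\in\mathcal R}\ip x{Hx}.
\]
A circuit of limited depth may reach only part of $\mathcal R$, in which case lower bounds on $C_{\min}$ still apply to it. The theorem of Ref.~\cite{Oh} states that
\begin{equation}\label{eq:old}
C_{\min}-E_g\ge(E_1-E_g)(1-\pi_g),\qquad \pi_g=\sum_\kappa\|\ri_\kappa\|\,\|\rho^g_\kappa\| .
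\end{equation}

The decomposition into modules is not unique when equivalent modules occur. To fix this, consider the map
\[
\mathcal T(A)=D\int_{\mathcal U}\Tr[U\ri U^\dagger A]\;U\ri U^\dagger\,dU ,
\]
where $dU$ is the normalized Haar measure. It is self-adjoint and commutes with conjugation by $\mathcal U$, so its eigenspaces are invariant. The modules, irreducible if desired, are chosen inside these eigenspaces. This choice does not depend on $\psi$. The \textit{weight defect} is
\begin{equation}\label{eq:defect}
\delta=\delta(\psi)=\sum_\kappa c_\kappa\bigl(\|\ri_\kappa\|^2-\|\rho^g_\kappa\|^2\bigr),\qquad c_\kappa=\frac{D\,\|\ri_\kappa\|^2}{\dim\mathcal B_\kappa}.
\end{equation}

The trace of $\mathcal T$ on $\mathcal B_\kappa$ is $D\|\ri_\kappa\|^2$, so its eigenvalue there is $c_\kappa$. By Schur's lemma, $P=D\int(U\ri U^\dagger)^{\otimes2}dU$. Therefore
\[
\sum_\kappa c_\kappa\|\rho^g_\kappa\|^2=\Tr[\rho^g\,\mathcal T(\rho^g)]=\|P(\psi\otimes\psi)\|^2 .
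\]
This equals $1$ for $\psi=v$, which gives
\begin{equation}\label{eq:twocopy}
\delta(\psi)=\|Q(\psi\otimes\psi)\|^2 .
\end{equation}
Thus $\delta$ is the rejection probability of the two-copy test $\{P,Q\}$. The relation between module weights and two-copy weights is also studied in Ref.~\cite{Commutants}.

\section{Two-sided reachability constraints}\label{sec:main}

The tangent and normal spaces at the input are
\[
T=\operatorname{span}\{f_\alpha v:\alpha\in\Phi^+\},\qquad \mathcal N=(\mathbb Cv\oplus T)^\perp\subset\mathcal H .
\]
If $\mathcal N=0$, every state is reachable by Eq.~\eqref{eq:nearest} below, so assume $\mathcal N\neq0$. Define a linear map $W:\mathcal N\to\mathcal H\otimes\mathcal H$ and a constant $N$ by
\begin{equation}\label{eq:W}
Ww=\begin{cases}K\,(v\odot b^{-1}w),&w\in\mathcal N\cap V,\\ v\odot w,&w\in V^\perp,\end{cases}
\qquad\quad N=\max_{w\in\mathcal N,\ \|w\|=1}\|Ww\|^2 .
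\end{equation}
The operator $b$ preserves $\mathcal N\cap V$ because $T$ is spanned by weight vectors. The constant $N$ does not depend on the Hamiltonian. It is at most $4+4\sqrt{\dim\mathfrak g}$ by Proposition~\ref{prop:size}.

\begin{theorem}[Two-sided reachability constraints]\label{thm:main}
For any dynamical Lie algebra, any highest-weight input and any pure target, the following statements hold.
\begin{itemize}
\item[$\bullet$] The reachable fidelity satisfies $F\le\sqrt{1-\delta}$.
\item[$\bullet$] If $\delta<1/N$, then $F\ge\frac12\bigl(1+\sqrt{1-N\delta}\,\bigr)$.
\item[$\bullet$] For every value of $\delta$, one has $\delta/2\le1-F\le N\delta$ and
\[
(E_1-E_g)\,\frac\delta2\ \le\ C_{\min}-E_g\ \le\ (E_{\max}-E_g)\,N\delta .
\]
\end{itemize}
\end{theorem}

The proof rests on two lemmas. The first is the witness argument of Ref.~\cite{WL}, with the witness supplied by Eq.~\eqref{eq:W}.

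\begin{lemma}\label{lem:local}
Every unit vector $\psi$ satisfies $\delta\ge\frac4N\,F(1-F)$.
\end{lemma}

\begin{proof}
Assume $0<F<1$, since the claim is otherwise trivial. Both $F$ and $\delta$ are invariant under $\mathcal U$ and under phases, so one may assume $\ip v\psi=\sqrt F$. For each Hermitian generator $G$, the function $|\ip{e^{i\theta G}v}\psi|^2$ is maximal at $\theta=0$. Hence $\ip{Gv}\psi$ is real. The choices $G=e_\alpha+f_\alpha$ and $G=i(f_\alpha-e_\alpha)$ give $\ip{f_\alpha v}\psi=0$, so
\begin{equation}\label{eq:nearest}
\psi=\sqrt F\,v+\varphi,\qquad\varphi\in\mathcal N,\qquad\|\varphi\|^2=1-F .
\end{equation}

For $w\in\mathcal N\cap V$, Eq.~\eqref{eq:split} and $e_\alpha v=0$ yield
\begin{equation}\label{eq:Wexp}
Ww=v\odot w-\sum_{\alpha\in\Phi^+}f_\alpha v\odot e_\alpha b^{-1}w .
\end{equation}
Each term of the sum has a factor in $T$ and is therefore orthogonal to $\psi\otimes\psi$. For $w\in V^\perp$ there is no such sum. It follows that
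\[
\ip{W\varphi}{\psi\otimes\psi}=2\sqrt F\,(1-F).
\]
Moreover $PW=0$, because $PK=0$ and $P$ is supported on $V\otimes V$. By Eq.~\eqref{eq:twocopy} and the Cauchy--Schwarz inequality,
\[
4F(1-F)^2=|\ip{W\varphi}{Q(\psi\otimes\psi)}|^2\le N(1-F)\,\delta .
\]
Dividing by $N(1-F)$ proves the claim. \qed
\end{proof}

This bound degenerates as $F\to0$, so it does not exclude a distant target with nearly correct weights. The second lemma does. Its proof sums a second variation over the symmetry directions, a device familiar from Lawson and Simons~\cite{LS}.

\begin{lemma}[No spurious minima]\label{lem:global}
If $\psi$ is a local minimum of $\delta$ on the unit sphere of $\mathcal H$ and $\delta(\psi)<1$, then $\psi\in\mathcal R$.
\end{lemma}

\begin{proof}
Put $\xi=P(\psi\otimes\psi)$ and $q=\|\xi\|^2=1-\delta>0$. Only the component of $\psi$ in $V$ contributes to $\xi$. If its norm were below one, increasing that norm would increase $q$. Hence $\psi\in V$.

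Let $\chi\perp\psi$ be a unit vector. For small $z\in\mathbb C$, comparison with the normalized vector $\psi+z\chi$ gives
\[
\bigl\|\xi+2z\,P(\psi\otimes\chi)+z^2P(\chi\otimes\chi)\bigr\|^2\le q\,(1+|z|^2)^2 .
\]
The term linear in $z$ must vanish. Averaging over the phase of $z$ then isolates the term of order $|z|^2$. By homogeneity, every $\chi\perp\psi$ satisfies
\begin{equation}\label{eq:variation}
\ip\xi{P(\psi\otimes\chi)}=0,\qquad\|P(\psi\otimes\chi)\|^2\le\frac q2\,\|\chi\|^2 .
\end{equation}

Now take $\chi_a=(G_a-\mu_a)\psi$ with $\mu_a=\ip\psi{G_a\psi}$, and write $|\mu|^2=\sum_a\mu_a^2$. The Casimir operator on $V$ gives
\[
\sum_a\|\chi_a\|^2=|\lambda|^2+2(\lambda,\sigma)-|\mu|^2 .
\]
The range of $P$ is symmetric and $P$ commutes with $\hat G_a$. Hence
\[
\tfrac12\hat G_a\xi=P(\psi\otimes G_a\psi)=\mu_a\xi+P(\psi\otimes\chi_a),
\]
and the last two terms are orthogonal by Eq.~\eqref{eq:variation}. Take squared norms and sum over $a$. On the range of $P$ one has $\sum_a\hat G_a^2=4|\lambda|^2+4(\lambda,\sigma)$, so
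\[
\bigl(|\lambda|^2+(\lambda,\sigma)\bigr)q\ \le\ |\mu|^2q+\frac q2\bigl(|\lambda|^2+2(\lambda,\sigma)-|\mu|^2\bigr).
\]
The terms containing $\sigma$ cancel, leaving $|\mu|\ge|\lambda|$.

This forces $\psi\in\mathcal R$ by a known argument~\cite{Delbourgo,Barnum}. After applying an element of $\mathcal U$, one has $\sum_a\mu_aG_a=t_\mu$ with $\mu$ dominant. Then
\[
|\mu|^2=\ip\psi{t_\mu\psi}\le(\lambda,\mu)\le|\lambda|\,|\mu|\le|\mu|^2 .
\]
Equality throughout gives $\mu=\lambda$ and $\ip\psi{b\psi}=0$. Thus $\psi$ is proportional to $v$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
If $x\in\mathcal R$ attains $F$, then $x\otimes x$ lies in the range of $P$. Therefore $1-\delta\ge|\ip{x\otimes x}{\psi\otimes\psi}|^2=F^2$, which is the first statement.

Next, fix $F_0\in(0,1)$ and minimize $\delta$ over the compact set $\{F\le F_0\}$, assumed nonempty. A minimizer with $F<F_0$ is a local minimum on the whole sphere, because $F$ is continuous. It is not in $\mathcal R$, so its defect is $1$ by Lemma~\ref{lem:global}. Consequently,
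\begin{equation}\label{eq:barrier}
F(\psi)\le F_0\quad\Longrightarrow\quad\delta(\psi)=1\ \text{ or }\ \delta(\psi)\ge\delta(\psi')\ \text{ for some }\psi'\text{ with }F(\psi')=F_0 .
\end{equation}
Take $F_0=1/2$. Lemma~\ref{lem:local} gives $\delta(\psi')\ge1/N$, and $N\ge2$ by Eq.~\eqref{eq:N0} below. Hence $\delta<1/N$ implies $F>1/2$. Lemma~\ref{lem:local} also reads $(2F-1)^2\ge1-N\delta$, and the second statement follows.

The first statement gives $1-F\ge\delta/2$. The bound $1-F\le N\delta$ is trivial for $\delta\ge1/N$ and follows from the second statement otherwise. Finally,
\[
(E_1-E_g)(1-\rho^g)\le H-E_g\le(E_{\max}-E_g)(1-\rho^g).
\]
Minimizing the expectation values over $\mathcal R$ gives the energy bounds. \qed
\end{proof}

For a degenerate ground space, the energy bounds hold with $\delta$ replaced by its minimum over the ground states. By Eq.~\eqref{eq:twocopy}, the theorem is also a testing result. A pure state at trace distance at least $\epsilon$ from $\mathcal R$ passes $\lceil N\epsilon^{-2}\ln(1/\eta)\rceil$ rounds of the test $\{P,Q\}$ with probability at most $\eta$.

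\section{Size and optimality of the constant}\label{sec:constant}

Expand $\lambda=\sum_i\ell_i\omega_i$ in fundamental weights, and call the simple root $\alpha_i$ \textit{marked} if $\ell_i>0$. Put
\[
\Phi_u=\{\alpha\in\Phi^+:(\lambda,\alpha)>0\},\qquad\iota_i=\sum_{\alpha\in\Phi_u}\langle\alpha,\alpha_i^\vee\rangle .
\]

\begin{proposition}\label{prop:size}
If $\mathcal N\cap V=0$, then $N=2$. Otherwise
\[
N\le4+\max_{i\ \mathrm{marked}}\frac{\iota_i}{\ell_i}\le4+4\sqrt{\dim\mathfrak g}.
\]
If every simple root is marked, then $N\le6$.
\end{proposition}
Appendix~\ref{app:size} contains the proof.

To judge how good $N$ is, define the infinitesimal constant $N_0$ by
\[
\frac4{N_0}=\min_{w\in\mathcal N,\ \|w\|=1}\|Q(v\odot w)\|^2 .
\]
For unit $w\in\mathcal N$ one has $\|v\odot w\|^2=2$. Also $\ip{Ww}{Q(v\odot w)}=2$, by Eq.~\eqref{eq:Wexp} and $PW=0$. Hence
\begin{equation}\label{eq:N0}
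2\le N_0\le N .
\end{equation}

A circuit family is called \textit{cominuscule} if each simple ideal acting nontrivially on $V$ has exactly one marked root, and this root has coefficient one in the highest root. The label $\ell_i$ is arbitrary. For such a family, scale the inner product on each ideal so that $(\lambda,\alpha)=1$ for all $\alpha\in\Phi_u$. Then $V$ splits into eigenspaces $V_d$ of $b$, with eigenvalues $d=0,1,2,\dots$ and $V_1=T$. Set
\[
S=\sum_{\alpha\in\Phi_u}f_\alpha e_\alpha ,
\]
and let $s$ be the largest eigenvalue of $S$ on $V_2$, with $s=0$ if $V_2=0$.

\begin{theorem}[Optimal constant]\label{thm:opt}
For any dynamical Lie algebra and any highest-weight input, the following statements hold.
\begin{itemize}
\item[$\bullet$] Over all targets, $\displaystyle\limsup_{\delta\to0^+}\,(1-F)/\delta=N_0/4$.
\item[$\bullet$] Every target satisfies $1-F\le2N_0^2\,\delta$.
\item[$\bullet$] For a cominuscule family, $N=N_0=2+s$. In this case $N$ cannot be lowered in the second statement of Theorem~\ref{thm:main}.
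\end{itemize}
\end{theorem}

\begin{proof}
Write $\varepsilon=1-F$ and let $F>0$. Since $Q(v\otimes v)=0$, Eq.~\eqref{eq:nearest} gives
\begin{equation}\label{eq:triangle}
\sqrt\delta=\bigl\|\sqrt F\,Q(v\odot\varphi)+Q(\varphi\otimes\varphi)\bigr\|\ge2\sqrt{F\varepsilon/N_0}-\varepsilon .
\end{equation}
By Theorem~\ref{thm:main}, $\varepsilon\to0$ as $\delta\to0$. The limit superior is therefore at most $N_0/4$.

For the reverse inequality, let $w$ attain $N_0$ and put $\psi_\theta=\cos\theta\,v+\sin\theta\,w$ with $\theta>0$ small. Then $\delta(\psi_\theta)=4\theta^2/N_0+O(\theta^3)$. It remains to show $F(\psi_\theta)=\cos^2\theta$.

The vector $r=Ww-v\odot w$ lies in $v^\perp\otimes v^\perp$ by Eq.~\eqref{eq:Wexp}, and hence $\|r\|\le\sqrt N$. For $x\in\mathcal R$ write $x_v=|\ip vx|$ and $x_w=|\ip wx|$. The identity $\ip{Ww}{x\otimes x}=0$ gives $2x_vx_w\le\sqrt N(1-x_v^2)$. Together with $x_w^2\le1-x_v^2$, this yields
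\[
|\ip x{\psi_\theta}|^2\le x_v^2\cos^2\theta+(1-x_v^2)\bigl(\sin^2\theta+\sqrt N\sin\theta\cos\theta\bigr).
\]
For small $\theta$ the right side is at most $\cos^2\theta$, a value attained at $x=v$. This proves the first statement.

If $\varepsilon\le1/(2N_0)$, then $F\ge3/4$, and Eq.~\eqref{eq:triangle} gives
\[
\sqrt\delta\ge\bigl(\sqrt3-1/\sqrt2\bigr)\sqrt{\varepsilon/N_0}\ge\sqrt{\varepsilon/N_0}.
\]
For larger $\varepsilon$, apply Eq.~\eqref{eq:barrier} with $F_0=1-1/(2N_0)$ to obtain $\delta\ge1/(2N_0^2)$. Both cases imply the second statement.

The identity $N=N_0=2+s$ is proved in Appendix~\ref{app:comin}. A smaller constant in Theorem~\ref{thm:main} would then contradict the first statement. \qed
\end{proof}

The best constant $A$ in the inequality $1-F\le A\delta$ thus lies between $N_0/4$ and $2N_0^2$. A sequence of circuit families admits a size-independent constant exactly when $N_0$ is bounded along it.

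\section{Application}

\subsection{Common circuit families}\label{sec:families}

Table~\ref{tab:N} applies Theorem~\ref{thm:opt} to five cominuscule families. The values of $S$ follow from the lowering operators.
\begin{itemize}
\item[$\bullet$] For single-site gates, $S$ counts the excited sites.
\item[$\bullet$] For collective gates, $f_j=a_j^\dagger a_0/\sqrt n$ in terms of bosonic modes.
\item[$\bullet$] For number-conserving matchgates, $S$ counts particle--hole pairs.
\item[$\bullet$] For general matchgates, $f_{ij}=a_i^\dagger a_j^\dagger$ in terms of fermionic modes, so $S$ counts the pairs among $2d$ particles.
\item[$\bullet$] For Givens rotations, $V_2$ is spanned by a lowest-weight vector, which each of the $n-2$ operators $e_\alpha$, $\alpha\in\Phi_u$, maps to a unit vector.
\end{itemize}

\begin{table}[htbp]
\caption{Optimal constants on $n$ sites. The last column cites earlier work that obtained the same constant as a testing bound.}
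\label{tab:N}
\centering
\small
\begin{tabular}{l|l|c|c|c}
Circuit&Input&$S$ on $V_d$&$N$&Known\\\hline
Single-site gates, $n\ge2$&product state&$d$&$4$&\cite{SW}\\
Collective gates $U^{\otimes n}$, $n\ge2$&$\ket{0\cdots0}$&$d(n-d+1)/n$&$4-2/n$&\\
Number-conserving matchgates&$\ket{1^k0^{n-k}}$, $2\le k\le n-2$&$d^2$&$6$&\cite{WL}\\
Matchgates, $n\ge4$&$\ket{0\cdots0}$&$d(2d-1)$&$8$&\cite{WL,Briet}\\
Real Givens rotations, $n\ge5$&$(\ket{10}+i\ket{01})\ket{0\cdots0}/\sqrt2$&$n-2$ at $d=2$&$n$&
\end{tabular}
\end{table}

The last row shows that the growth permitted by Proposition~\ref{prop:size} occurs. The generators $X_iY_{i+1}-Y_iX_{i+1}$ give $\mathfrak g=\mathfrak{so}(n)$, which acts on the one-excitation subspace $V=\mathbb C^n$ by real rotations. The reachable vectors are $(x+iy)/\sqrt2$ with $x,y$ real and orthonormal. The range of $P$ consists of the traceless symmetric tensors, so $\delta=|\psi^{\mathsf T}\psi|^2/n$ for $\psi\in V$. A real target has
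\[
F=\frac12,\qquad\delta=\frac1n=\frac1N .
\]
The threshold in Theorem~\ref{thm:main} is therefore attained, and $N=\Theta(\sqrt{\dim\mathfrak g})$.

Outside the cominuscule class, Proposition~\ref{prop:size} gives $N\le6$ for every regular highest weight of every group. It gives a polynomial $N$ whenever the dynamical Lie algebra has polynomial dimension.

\subsection{Matchgate circuit}\label{sec:matchgate}

Let $n\ge4$ and $v=\ket{0\cdots0}$. In this subsection, as in Ref.~\cite{Oh}, $\mathcal B_\kappa$ is the span of the products of $\kappa$ distinct Majorana operators. For a target of even parity, Appendix~\ref{app:formula} expresses the defect through these modules as
\begin{equation}\label{eq:mgdefect}
\delta=1-2^{-n}\binom{2n}n\sum_{j=0}^n\binom nj\binom{2n}{2j}^{-1}\|\rho^g_{2j}\|^2 .
\end{equation}
A bit string of even parity has $\delta=0$, which is the MaxCut case of Ref.~\cite{Oh}. For other targets, the bounds $F\le\pi_g$ and $F\le\sqrt{1-\delta}$ use the same weights, and the smaller one may be taken. Only the second is guaranteed to capture $1-F$ up to a constant factor.

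\begin{proposition}\label{prop:loose}
For $\psi=(\ket{0000}+\ket{1111})\ket{0\cdots0}/\sqrt2$, one has $1-\pi_g=O(n^{-2})$, whereas $\delta=1/8$ for every $n$.
\end{proposition}
Appendix~\ref{app:loose} gives the calculation. For this ground state, the gap in Eq.~\eqref{eq:old} tends to zero in units of $E_1-E_g$. Theorem~\ref{thm:main} certifies a gap of at least $(E_1-E_g)/16$.

The last result explains why the input has to be restricted.

\begin{proposition}\label{prop:nogo}
For every $n$ there are even-parity pure states $\psi_1,\psi_2$ with equal weights on every $\mathcal B_\kappa$ such that $|\ip{\psi_2}{U\psi_1}|^2=O(n^32^{-n})$ uniformly over all matchgate circuits $U$.
\end{proposition}
The proof is in Appendix~\ref{app:nogo}. For such a pair $\pi_g=1$, although the target is almost orthogonal to everything the circuit can prepare from the input.

\section{Conclusion}

For a highest-weight input, module weights measure how far a ground state is from the reachable set. A single linear combination of them determines the optimal infidelity within a factor $2N$, for every dynamical Lie algebra. The Casimir operator provides both the local estimate and the absence of spurious minima, so no analysis of individual groups is needed.

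Some questions remain. Outside the cominuscule class, the constant $N$ is not claimed to be optimal, and the exact constant is known here only as $\delta\to0$. For $F<1/2$, the bound $\delta\ge1/N$ does not improve as $F$ decreases, unlike the exact curve known for product states~\cite{BJW}. Finally, applying the theorem requires the defect of the ground state, or a bound on it.

\appendix

\section{Witness norm and root data}

On $V^\perp$ one has $\|Ww\|^2=2\|w\|^2$, and $W(V^\perp)$ is orthogonal to $V\otimes V$. It therefore suffices to study $\mathcal N\cap V$, which is assumed nonzero in this appendix.

The stabilizer $L$ of the line $\mathbb Cv$ preserves $T$ and $\mathcal N\cap V$. It commutes with $b$, and its diagonal action commutes with $K$. Hence $W^\dagger W$ commutes with $L$. The complexified Lie algebra of $L$ contains the Cartan subalgebra and all $e_\alpha,f_\alpha$ with $\alpha\in\Phi^+\setminus\Phi_u$. The top eigenspace of $W^\dagger W$ on $\mathcal N\cap V$ thus contains a unit vector $w$ of some weight $\lambda-\beta$ with
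\begin{equation}\label{eq:levi}
e_\alpha w=0\qquad\text{for all }\alpha\in\Phi^+\setminus\Phi_u .
\end{equation}
This vector attains $N$, since $\|Ww\|^2\ge2$ by Eq.~\eqref{eq:Wexp}.

Expanding $\hat G_a^2$ gives $\sum_a\hat G_a^2=(2\lambda,2\lambda+2\sigma)-2K$ on $V\otimes V$. Every irreducible component of $V\otimes V$ has Casimir value at most $(2\lambda,2\lambda+2\sigma)$, so $K\ge0$. By Eq.~\eqref{eq:cas}, on the weight space $2\lambda-\beta$,
\begin{equation}\label{eq:kbeta}
K+\sum_{\alpha\in\Phi^+}\hat e_\alpha^\dagger\hat e_\alpha=k_\beta,\qquad k_\beta=(2\lambda+\sigma,\beta)-\tfrac12|\beta|^2 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:size}}\label{app:size}

Take $w$ as above and put $y=v\odot w$. Then $Ky=(\lambda,\beta)Ww$ and $\ip y{Ky}=2(\lambda,\beta)$. Equation~\eqref{eq:kbeta} gives $0\le K\le k_\beta$ on the weight space of $y$. Therefore
\[
N=\frac{\|Ky\|^2}{(\lambda,\beta)^2}\le\frac{2k_\beta}{(\lambda,\beta)}\le4+\frac{(2\sigma,\beta)}{(\lambda,\beta)} .
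\]

For $\alpha\in\Phi^+\setminus\Phi_u$, Eq.~\eqref{eq:levi} implies $(\lambda-\beta,\alpha)\ge0$, that is, $(\beta,\alpha)\le0$. Hence $(2\sigma,\beta)\le\sum_{\alpha\in\Phi_u}(\alpha,\beta)$. Reflections in unmarked simple roots permute $\Phi_u$, so
\[
\sum_{\alpha\in\Phi_u}\alpha=\sum_{i\ \mathrm{marked}}\iota_i\,\omega_i .
\]
Since $(\omega_i,\beta)\ge0$ for all $i$, it follows that $(2\sigma,\beta)\le(\lambda,\beta)\max_i\iota_i/\ell_i$. If all simple roots are marked, then $\Phi_u=\Phi^+$ and $\iota_i=2$, which gives $N\le6$.

It remains to bound $\iota_i$. Let $\Phi'$ be the irreducible root system containing $\alpha_i$, and let $h$ be its Coxeter number. The identity $\sum_{\alpha\in\Phi'}(x,\alpha)^2/|\alpha|^2=h|x|^2$ holds for every $x$ in the span of $\Phi'$~\cite[Ch.~VI, \S1.11]{Bourbaki}. Cartan numbers are integers, and $\langle\alpha,\alpha_i^\vee\rangle$ has the same sign as $\langle\alpha_i,\alpha^\vee\rangle$. Thus
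\[
\iota_i\le\frac12\sum_{\alpha\in\Phi'}|\langle\alpha,\alpha_i^\vee\rangle|\le\frac12\sum_{\alpha\in\Phi'}\langle\alpha,\alpha_i^\vee\rangle\langle\alpha_i,\alpha^\vee\rangle=2h .
\]
A simple Lie algebra of rank $r$ has dimension $r(h+1)$, and $h\le4r$ for every type. Hence $h\le2\sqrt{\dim\mathfrak g}$. \qed

\subsection{Cominuscule families}\label{app:comin}

If $V_2=0$, then $\mathcal N=V^\perp$ and $N=N_0=2$, so assume $V_2\ne0$. The space $\mathfrak u=\operatorname{span}\{f_\alpha:\alpha\in\Phi_u\}$ is abelian, $V_d=\mathfrak u^dv$, and the vectors $f_\alpha v$ with $\alpha\in\Phi_u$ form an orthonormal basis of $T$.

\paragraph{A two-body bound.} The first step is to show that
\begin{equation}\label{eq:twobody}
S\le d+\binom d2(s-2)\qquad\text{on }V_d .
\end{equation}
Give $\mathfrak u$ the inner product in which the $f_\alpha$ are orthonormal. Define $\pi_d(y_1\otimes\cdots\otimes y_d)=y_1\cdots y_dv$, which maps the symmetric tensors onto $V_d$. Also define
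\[
\Gamma(y\otimes y')=\sum_{\gamma\in\Phi_u}f_\gamma\otimes[[e_\gamma,y],y'] .
\]
By invariance of the bilinear form,
\[
\ip{f_\gamma\otimes f_{\gamma'}}{\Gamma(f_\alpha\otimes f_{\alpha'})}=-\bigl([e_\gamma,f_\alpha],[e_{\gamma'},f_{\alpha'}]\bigr).
\]
Thus $\Gamma$ is Hermitian and commutes with the swap of the two factors.

For $\alpha,\gamma\in\Phi_u$, the vector $[e_\gamma,f_\alpha]v$ equals $v$ if $\alpha=\gamma$ and vanishes otherwise. Commuting $e_\gamma$ to the right therefore gives
\[
S\pi_d=\pi_d\Bigl(d+\sum_{j<k}\Gamma_{jk}\Bigr),
\]
where $\Gamma_{jk}$ acts on factors $j$ and $k$. For symmetric $Y\in\mathfrak u\otimes\mathfrak u$, the same computation gives
\[
\sum_{\gamma\in\Phi_u}f_\gamma\otimes e_\gamma\pi_2Y=(1\otimes\pi_1)(2+\Gamma)Y .
\]

Let $Y$ be a symmetric eigenvector of $\Gamma$. If $\pi_2Y\neq0$, its eigenvalue is at most $s-2$. If $\pi_2Y=0$, its eigenvalue is $-2$, because $\pi_1$ is injective. Hence $\Gamma\le s-2$ on symmetric tensors. Every eigenvalue of $S$ on $V_d$ is an eigenvalue of $d+\sum_{j<k}\Gamma_{jk}$ on symmetric tensors, which proves Eq.~\eqref{eq:twobody}.

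\paragraph{The value of $N$.} For a unit vector $w\in V_d$ with $d\ge2$, put $Z=\sum_{\alpha\in\Phi_u}f_\alpha v\otimes e_\alpha w$, and let $Z'$ be its swap. Then $\|Z\|^2=\ip w{Sw}$, and Eq.~\eqref{eq:Wexp} reads
\[
Ww=v\odot w-(Z+Z')/d .
\]
For $d=2$, the coefficients of $Z$ are $\ip{f_\alpha f_\gamma v}w$, which are symmetric in $\alpha$ and $\gamma$. Thus $Z=Z'$ and $\|Ww\|^2=2+\ip w{Sw}$, with maximum $2+s$. For $d\ge3$, the vector $Z\in V_1\otimes V_{d-1}$ is orthogonal to $Z'$. Equation~\eqref{eq:twobody} then gives
\[
\|Ww\|^2=2+\frac{2\ip w{Sw}}{d^2}\le s+\frac{4-s}d<2+s .
\]
Different degrees have orthogonal images under $W$. Hence $N=2+s$, and the maximum is attained only in $V_2$.

\paragraph{The value of $N_0$.} Choose a maximizer $w\in V_2$ of weight $\lambda-\beta$ satisfying Eq.~\eqref{eq:levi}, and put $y=v\odot w$. Then $e_\alpha w\in T$ for every $\alpha\in\Phi^+$. The space $v\odot T$ is spanned by the vectors $\hat f_\gamma(v\otimes v)$, so it lies in the range of $P$. Therefore $\hat e_\alpha Qy=Q(v\odot e_\alpha w)=0$ for all $\alpha\in\Phi^+$.

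By Eq.~\eqref{eq:kbeta}, $Ky=KQy=k_\beta Qy$, so $Ww$ is parallel to $Qy$. Their inner product is $2$, which gives $\|Qy\|^2=4/N$. Thus $N_0\ge N$, and equality follows from Eq.~\eqref{eq:N0}. \qed

\section{Matchgate circuit and group module}

\subsection{Derivation of Eq.~\eqref{eq:mgdefect}}\label{app:formula}

Enlarge the matchgate group by a single Majorana operator, and let $\mathcal T'$ be defined like $\mathcal T$, with the same factor $D$ and the average taken over the enlarged group. This group acts on the Majorana operators as $\mathrm O(2n)$, under which the modules $\mathcal B_\kappa$ are irreducible and pairwise inequivalent. By Schur's lemma, $\mathcal T'$ acts on $\mathcal B_\kappa$ as the scalar $D\|\ri_\kappa\|^2/\binom{2n}\kappa$.

The added component of the group maps $v$ to odd states, which are orthogonal to an even target. Hence $1-\delta=2\Tr[\rho^g\mathcal T'(\rho^g)]$. The range of $P$ is the representation of $\mathfrak{so}(2n)$ on self-dual $n$-forms, so $2D=\binom{2n}n$. Finally, $\|\ri_{2j}\|^2=2^{-n}\binom nj$ and the odd weights vanish. Substitution gives Eq.~\eqref{eq:mgdefect}. \qed

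\subsection{Proof of Proposition~\ref{prop:loose}}\label{app:loose}

Write $\psi=(v+w)/\sqrt2$ with $w=\ket{11110\cdots0}\in V_2$. The space $V_2=\wedge^4\mathbb C^n$ is irreducible under $L$, so Appendix~\ref{app:comin} gives $\|Q(v\odot w)\|^2=4/N=1/2$. Both $v$ and $w$ are reachable, so $Q$ annihilates $v\otimes v$ and $w\otimes w$. Hence $\delta=1/8$.

The stabilizer group of $(\ket{0000}+\ket{1111})/\sqrt2$ has one element of Majorana degree $0$, fourteen of degree $4$, and one of degree $8$. Therefore
\[
\sum_j\|\rho^g_{2j}\|^2z^j=2^{-n}(1+14z^2+z^4)(1+z)^{n-4}.
\]
Let $p_j=2^{-n}\binom nj$ and $r_j=\|\rho^g_{2j}\|^2/p_j$. The identity $1+14z^2+z^4=(1+z)^4-4z(1-z)^2$ gives
\[
1-r_j=\frac{4j(n-j)\bigl[(n-2j)^2-n+2\bigr]}{n(n-1)(n-2)(n-3)} .
\]
Under the distribution $p_j$, the variable $n-2j$ is a sum of $n$ independent signs. The square of the bracket therefore has mean $2n(n-1)+4$. Since $4j(n-j)\le n^2$,
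\[
1-\pi_g=\frac12\sum_jp_j(1-\sqrt{r_j})^2\le\frac12\sum_jp_j(1-r_j)^2=O(n^{-2}),
\]
as claimed. \qed

\subsection{Proof of Proposition~\ref{prop:nogo}}\label{app:nogo}

The argument combines concentration of measure with a net, as is standard for random states~\cite{HLW}. Let $\psi_1$ be Haar random in the even subspace, of dimension $m=2^{n-1}$. Let $\psi_2$ be its complex conjugate in the computational basis. Complex conjugation changes each Majorana monomial by at most a sign, so the two states have equal weights.

For a fixed matchgate unitary $U$, put $g_U=|\ip{\psi_2}{U\psi_1}|=|\psi_1^{\mathsf T}U\psi_1|$. This is a $2$-Lipschitz function of $\psi_1$, and the second Haar moment gives $\mathbb E\,g_U^2\le2/(m+1)$. L\'evy's lemma provides an absolute constant $c>0$ such that
\[
\Pr\bigl[g_U>\sqrt{2/m}+\tau\bigr]\le2e^{-cm\tau^2}\qquad\text{for all }\tau>0 .
\]

Up to a phase, every matchgate unitary is a product of $n(2n-1)$ two-Majorana rotations in a fixed order, by the Givens decomposition of $\mathrm{SO}(2n)$. Rounding the angles yields a $2^{-n}$-net in operator norm with $e^{O(n^3)}$ elements. Take $\tau$ to be a sufficiently large multiple of $\sqrt{n^3/m}$. By the union bound, some $\psi_1$ satisfies $g_U\le\sqrt{2/m}+\tau$ on the whole net. Passing to an arbitrary $U$ changes $g_U$ by at most $2^{-n}$, so $g_U^2=O(n^32^{-n})$ uniformly in $U$. \qed

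\end{document}
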